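\documentclass[nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nnb}{\nonumber}
\newcommand{\as}{\alpha_s}
\newcommand{\veps}{\varepsilon}
\newcommand{\n}{\overline{n}}
\newcommand{\kt}{\mr{k_T}}
\newcommand{\Sh}{\tilde S^{\mr h}}

\begin{document}

\title{Factorization of the Jet Mass Distribution for small $R$ beyond NLL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the factorization of the mass distribution of inclusive anti-$\kt$ jets with small radius $R$ to all orders in $\as$, for $M_J\ll p_T^JR$. At next-to-next-to-leading logarithmic (NNLL) accuracy, with nonglobal logarithms included, the result reduces to the standard jet function, the hemisphere soft function, and one new function of the jet momentum fraction $z$. The new function describes how a nearby energetic parton radiates into the jet and deforms its boundary. We compute it at two loops in all partonic channels. This completes the singular terms of the distribution at order $\as^2$, and fixes the four towers $\as^nL^{2n},\dots,\as^nL^{2n-3}$ analytically for all $n$ at finite $N_c$. It also shows that the quark and gluon jet mass distributions, which are process independent at one loop, depend on the slope of the $p_T$ spectrum from two loops on. For a steep spectrum the new term is as large as the leading nonglobal logarithm and has the opposite sign.
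\end{abstract}

\maketitle

\section{Introduction}

The mass of a jet is the simplest measure of the radiation it contains, and QCD jets of a given mass are the background to searches for boosted heavy particles. When the jet radius $R$ is small, the formation of the jet separates from the hard collision, and logarithms of $R$ can be resummed with the fragmentation functions to a jet (FFJs)~\cite{Dasgupta:2014yra,Kang:2016mcy,Dai:2016hzf}. It is then natural to ask whether the mass distribution is a property of the jet alone.

Idilbi and Kim~\cite{Idilbi:2016hoa} showed that this is so at next-to-leading order (NLO), by which we mean order $\as$. They factorized the inclusive cross section into partonic cross sections, FFJs, and normalized mass distributions $\Phi_{q,g}$. They resummed the logarithms $L\sim\ln[(p_T^JR)^2/M_J^2]$ at next-to-leading logarithmic (NLL) accuracy, with the nonglobal logarithms (NGLs)~\cite{Dasgupta:2001sh,Banfi:2002hw} supplied as a separate factor. The leading NGLs of a narrow jet are those of a hemisphere~\cite{Banfi:2010pa}, and other NLL results can be found in Refs.~\cite{Dasgupta:2012hg,Kang:2018jwa,Ziani:2021dxr}. The calculations at next-to-next-to-leading logarithmic (NNLL) accuracy~\cite{Chien:2012ur,Liu:2014oog,Jouttenus:2013hs} use a threshold limit or a jet veto, and reach this accuracy for the global logarithms only. For inclusive jets it has been noted that NGLs correlate the soft radiation with the matching coefficient at the scale $p_T^JR$~\cite{Kang:2017mda,Lee:2024icn}. To our knowledge this correlation has not been computed for the jet mass beyond the leading NGLs, so that even the term $\as^2L$ is missing.

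Meanwhile NGLs have been understood in terms of operators with many Wilson lines~\cite{Caron-Huot:2015bja,Becher:2016mmh}. This method has been applied to hemisphere masses in $e^+e^-$ annihilation~\cite{Becher:2016omr,Balsiger:2019tne} and to sequential clustering~\cite{Becher:2023znt}. Subleading NGLs can now be resummed numerically for energy flow into a gap~\cite{Banfi:2021xzn,Becher:2023vrh,Becher:2026two}.

In this paper we use this method to factorize the inclusive jet mass distribution to all orders. We then divide by the hemisphere soft function. The two-loop nonglobal evolution cancels in the ratio, and at NNLL all dependence on the clustering and on the jet momentum fraction is contained in the NLO FFJs and one new function. This result is Eq.~(\ref{main}). We compute the new function at two loops in Sec.~\ref{sec:two}. In Sec.~\ref{sec:res} we give the resummed distribution and all its singular terms at order $\as^2$.

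\section{Factorization theorem for the jet mass distribution to all orders}

\subsection{Collinear Factorization and Kinematics}

We consider anti-$\kt$ jets~\cite{Cacciari:2008gp} at central rapidity $y$ in massless QCD, and define
\be
\mu_c=p_T^JR,\qquad \rho=\frac{M_J^2}{\mu_c^2},\qquad a(\mu)=\frac{\as(\mu)}{2\pi},\qquad a=a(\mu_c).
\ee
For $e^+e^-$ annihilation $p_T^J$ is replaced by the jet energy. Our starting point is collinear factorization at leading power in $R$~\cite{Kang:2018jwa,Lee:2024icn},
\be\label{coll}
\frac{d\sigma}{dydp_T^Jd\rho}=\sum_i\int_{z_J}^1\frac{dz}{z}\,
\frac{d\sigma_i(y,p_T^J/z,\mu)}{dydp_T^i}\,\mc G_i(z,\rho;\mu_c,\mu).
\ee
Here $\sigma_i$ is the cross section for producing the parton $i$, and $z\ge z_J$ is the fraction of its momentum carried by the jet. The integral of $\mc G_i$ over $\rho$ is the FFJ $D_{J/i}$. At fixed $\mu_c$ both functions obey timelike DGLAP evolution.\footnote{It matters here that $\mu_c$ is built from the jet momentum. At fixed parton momentum the evolution is modified beyond leading logarithms~\cite{vanBeekveld:2024jnx,Lee:2024icn}. Eq.~(\ref{coll}) is the formula of Ref.~\cite{Lee:2024icn} after this change of variable.}

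We set $\mu=\mu_c$, so that the logarithms of $R$ are resummed in $\sigma_i$. For any set of functions $F_i(z)$ we write
\be
\langle F_i\rangle=\Bigl(\frac{d\sigma}{dydp_T^J}\Bigr)^{-1}\sum_i\int_{z_J}^1\frac{dz}{z}\,
\frac{d\sigma_i(y,p_T^J/z,\mu_c)}{dydp_T^i}\,F_i(z).
\ee
The normalized jet mass distribution is then $\Phi(\rho)=\langle\mc G_i\rangle$. We denote Laplace transforms by a tilde,
\be
\tilde\Phi(L)=\int_0^\infty d\rho\,e^{-\nu\rho}\,\Phi(\rho),\qquad L=\ln(\nu e^{\gamma_E}).
\ee

A particle near the jet is labeled by $\xi=p_T/p_T^J$ and by the complex number $x=(\Delta y+i\Delta\phi)/R$, measured from the jet axis. For $R\ll1$ the jet mass and the anti-$\kt$ distances are
\be\label{dist}
\rho=\sum_{j<j'\in J}\xi_j\xi_{j'}|x_j-x_{j'}|^2,\qquad
d_{jj'}=\frac{|x_j-x_{j'}|^2}{\max(\xi_j,\xi_{j'})^2},\qquad d_{jB}=\frac1{\xi_j^2}.
\ee

\subsection{Factorization in the Peak Region: $M_J\ll p_T^JR$}

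For $\rho\ll1$ we use soft-collinear effective theory (SCET)~\cite{Bauer:2000yr,Bauer:2001yt} with the three modes of Ref.~\cite{Idilbi:2016hoa}:
\be
\begin{array}{llll}
\mbox{collinear:}&\xi\sim1,&|x|\sim1,&\mu_c,\\
\mbox{ultracollinear:}&\xi\sim1,&|x|\sim\sqrt\rho,\quad&\mu_{uc}=\mu_ce^{-L/2},\\
\mbox{collinear-soft:}\quad&\xi\sim\rho,\quad&|x|\sim1,&\mu_{cs}=\mu_ce^{-L}.
\end{array}
\ee
We work at leading power in $\rho$ and take all three scales to be perturbative. As usual in SCET, the derivation assumes that these modes exhaust the leading regions.

First we expand the measurement. Two resolved collinear partons in the jet would give $\rho\sim1$. So the jet contains a single collinear parton, of flavor $k$, with $\xi_0=1$ and $x_0=0$. Its ultracollinear fragments have $d_{jj'}\sim\rho$ and are merged first. Any number $m$ of further collinear partons, at $x_1,\dots,x_m$, may lie outside the jet.

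The distance between two collinear-soft particles is of order $|x-x'|^2/\rho^2$. They merge before the jet is completed only if $|x-x'|\lesssim\rho$. This can change their assignment only in a strip of power-suppressed width along the boundary. The recoil they give to the collinear partons is also power suppressed. Hence a collinear-soft particle joins the jet if it lies in a region $\mc A$ fixed by the collinear partons alone, and
\be\label{add}
\rho=\frac{M_{uc}^2}{\mu_c^2}+\sum_{x_j\in\mc A}\xi_j|x_j|^2 ,
\ee
where $M_{uc}$ is the ultracollinear mass and the sum runs over collinear-soft particles.

For $m=0$ the region $\mc A$ is the unit disc. For $m=1$ the second parton has $|x_1|>1$ and $\xi_1=r\equiv(1-z)/z$. It captures a soft particle at $x$ if $|x-x_1|^2/r^2$ is smaller than both $|x|^2$ and its own beam distance $1/r^2$. Therefore
\be\label{region}
\mc A=\{|x|<1\}\setminus\mc B,\qquad
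\mc B=\bigl\{|x|<1,\ |x-x_1|<\min(1,r|x|)\bigr\}.
\ee
This is the clipped cone described in Ref.~\cite{Cacciari:2008gp}. It becomes the full disc as $z\to1$.

Next we factorize the amplitude, following the steps of Refs.~\cite{Becher:2016mmh,Becher:2016omr}. The decoupling transformation~\cite{Bauer:2001yt} attaches a collinear-soft Wilson line $Y_j$ to each of the $m+1$ collinear partons. One more line $Y_{\n}$, at $x=\infty$, carries the color of the rest of the event. After this transformation the three modes do not interact, and by Eq.~(\ref{add}) the weight $e^{-\nu\rho}$ is a product. The ultracollinear sum over states is unrestricted and diagonal in color and spin, so it gives the standard jet function $\tilde J_k$. We obtain
\be\label{allorder}
\tilde{\mc G}_i(z,L)=\sum_k\tilde J_k\sum_{m=0}^\infty\mr{Tr}\bigl[\mc H_m^{ki}\otimes\tilde{\mc S}_m\bigr].
\ee
Here $\mc H_m^{ki}=\mc O(a^m)$ is the color density matrix of the collinear splitting of $i$ into $k$ and $m$ other partons. It is restricted to configurations in which the algorithm leaves $k$ as a jet by itself, with momentum fraction $z$. The symbol $\otimes$ denotes the remaining phase space integral, and
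\be
\tilde{\mc S}_m=\sum_X\langle0|(Y_{\n}Y_0\cdots Y_m)^\dagger|X\rangle\langle X|Y_{\n}Y_0\cdots Y_m|0\rangle\,
\exp\Bigl(-\nu\sum_{x_j\in\mc A}\xi_j|x_j|^2\Bigr).
\ee
Through $\mc A$ these functions depend on the energies of the collinear partons as well as on their directions, as in Ref.~\cite{Becher:2023znt}. If every $\tilde{\mc S}_m$ is replaced by $\tilde{\mc S}_0$, Eq.~(\ref{allorder}) takes the product form of Refs.~\cite{Idilbi:2016hoa,Kang:2018jwa}.

The one-loop anomalous dimension of $\tilde{\mc S}_m$ has two parts~\cite{Becher:2016omr,Balsiger:2019tne}. The cusp term comes from $x\to0$, is proportional to the Casimir $C_k$, and is the same for all $m$. The other part is the usual nonglobal kernel. Evolving from $\mu_{cs}$, where $\tilde{\mc S}_m=1+\mc O(a)$, we therefore have at $\mu=\mu_c$
\be\label{SU}
\frac{\tilde{\mc S}_m}{\tilde{\mc S}_0}=\frac{U_m(t)}{U_0(t)}+\mc O(a),\qquad
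t=\frac1{\beta_0}\ln\frac{\as(\mu_{cs})}{\as(\mu_c)}=aL+\cdots,
\ee
where $\beta_0=11C_A/3-2n_f/3$ and $t$ is counted as $\mc O(1)$. In terms of the soft current $\mathbf j(x)=\sum_{j=0}^m\mathbf T_j(x-x_j)/|x-x_j|^2$, the evolution equation is
\be\label{Ueq}
\partial_tU_m=2\int_{x\notin\mc A}\frac{d^2x}{\pi}\,\mathbf j^\dagger\cdot U_{m+1}\,\mathbf j
-\int\frac{d^2x}{\pi}\Bigl\{\mathbf j^\dagger\cdot\mathbf j-\frac{C_k\Theta(1-|x|)}{|x|^2},\,U_m\Bigr\},
\ee
with $U_m(0)=1$. Here $U_{m+1}$ has an additional gluon line at $x$ and the same region $\mc A$. At large $N_c$ this reduces to the equation of Ref.~\cite{Banfi:2002hw}. The function $U_0$ is the leading nonglobal factor of the hemisphere mass.

\subsection{Reduction to the Hemisphere Soft Function}

A direct NNLL evaluation of Eq.~(\ref{allorder}) would need the two-loop nonglobal anomalous dimension. We now show that this ingredient enters only through a standard function, which is independent of $z$ and of the clustering.

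A boost along the jet axis brings the light-cone components of a particle to $(p_+,p_-)=\xi\mu_c(1,|x|^2)$. It leaves $Y_0$ and $Y_{\n}$ unchanged and turns the unit disc into a hemisphere~\cite{Kolodrubetz:2016dzb,Becher:2016omr}. Thus
\be
\Sh_k=\frac1{d_k}\mr{Tr}\sum_X\bigl|\langle X|Y_{\n}Y_0|0\rangle\bigr|^2
\exp\Bigl(-\nu\sum_{|x_j|<1}\xi_j|x_j|^2-e^{-\gamma_E}\sum_{|x_j|>1}\xi_j\Bigr)
\ee
is the Laplace-transformed hemisphere soft function, with the scales $\mu_{cs}$ and $\mu_c$ in the two hemispheres. Here $d_k$ is the dimension of the color representation. For $\mu_{cs}\ll\mu_c$, Eq.~(1.4) of Ref.~\cite{Becher:2016omr} states that $\Sh_k=\sum_m\mr{Tr}[\mc H_m^{\mr h}\otimes\tilde{\mc S}_m]$. The coefficient $\mc H_m^{\mr h}$ describes the emission of $m$ partons with $|x_j|>1$ from the two Wilson lines. The functions $\tilde{\mc S}_m$ are the same as ours, with $\mc A$ equal to the disc. So we write
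\be\label{Kdef}
\tilde{\mc G}_i=\sum_k\mc K_{ki}\,\tilde J_k\,\Sh_k,\qquad
\mc K_{ki}(z,L)=\frac{\sum_m\mr{Tr}[\mc H_m^{ki}\otimes\tilde{\mc S}_m/\tilde{\mc S}_0]}{\sum_m\mr{Tr}[\mc H_m^{\mr h}\otimes\tilde{\mc S}_m/\tilde{\mc S}_0]}.
\ee

The two standard factors obey the renormalization group (RG) equations~\cite{Becher:2006qw,Becher:2010pd,Kelley:2011ng,Hornig:2011iu}
\be\label{RGE}
\frac{d\ln\tilde J_k}{d\ln\mu^2}=\Gamma_k\ln\frac{\mu^2}{\mu_{uc}^2}+B_k-\gamma_k^s,\qquad
\frac{d\ln\Sh_k}{d\ln\mu^2}=-\Gamma_k\ln\frac{\mu^2}{\mu_c\mu_{cs}}+\gamma_k^s .
\ee
Here $\Gamma_k$ is the cusp anomalous dimension, and $B_k$ is the coefficient of $\delta(1-z)$ in the DGLAP kernel. Since $\mu_{uc}^2=\mu_c\mu_{cs}$, the product $\tilde J_k\Sh_k$ has the anomalous dimension $B_k$. Different ultracollinear flavors do not mix, so $\mc K_{ki}$ evolves with the DGLAP kernel minus $B_k$. In particular its counterterms do not depend on $L$.

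The bare coefficients with $m=0$ are $\mc H_0^{ki}=\mathbf 1_{ki}\equiv\delta_{ki}\delta(1-z)$ and $\mc H_0^{\mr h}=1$, because their loop corrections are scaleless. For $m=1$ the transverse momentum of the splitting is $(1-z)\mu_c|x_1|$ in $\mc H_1^{ki}$, and $\xi\mu_c|x_1|$ in $\mc H_1^{\mr h}$. In $D=4-2\veps$ dimensions, with $[dx]=e^{\veps\gamma_E}d^{2-2\veps}x/\pi^{1-\veps}$, the lowest-order weights for $|x_1|>1$ are
\be
d\mc H_1^{ki}=a\,\frac{P_{ki}(z,\veps)}{(1-z)^{2\veps}}\,\frac{[dx_1]}{|x_1|^2},\qquad
d\mc H_1^{\mr h}=2aC_k\,\Gamma(-2\veps)e^{-2\veps\gamma_E}\,\frac{[dx_1]}{|x_1|^2}.
\ee
The splitting functions are $P_{ki}(z,\veps)=P_{ki}-\veps P'_{ki}+\mc O(\veps^2)$, where
\begin{align}
P_{qq}&=C_F\frac{1+z^2}{1-z},&P_{gg}&=2C_A\Bigl[\frac z{1-z}+\frac{1-z}z+z(1-z)\Bigr],\nnb\\
P_{gq}&=C_F\frac{1+(1-z)^2}{z},&P_{qg}&=\frac{z^2+(1-z)^2}{2},
\end{align}
and $\{P'_{qq},P'_{gq},P'_{qg},P'_{gg}\}=\{C_F(1-z),\,C_Fz,\,z(1-z),\,0\}$.

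Both weights have the soft pole $-C_k/\veps$. In the first it multiplies $\delta(1-z)$, where $\mc A$ is the disc, so both poles act on the same function $\tilde{\mc S}_1$. They cancel in the difference:
\begin{align}
d\mc H_1^{ki}-\mathbf 1_{ki}\,d\mc H_1^{\mr h}&=a\bigl[P_{ki}+\veps h_{ki}+\mc O(\veps^2)\bigr]\frac{[dx_1]}{|x_1|^2},\label{diff}\\
h_{ki}&=\frac{\pi^2}{3}C_k\mathbf 1_{ki}-2P_{ki}\ln(1-z)-P'_{ki}.\nnb
\end{align}
From here on $1/(1-z)$ and $\ln(1-z)/(1-z)$ are read as plus distributions.

Now we expand the ratio in Eq.~(\ref{Kdef}) in $a$ at fixed $t$. At $\mu=\mu_c$ the renormalized coefficients contain no large logarithms, and by Eq.~(\ref{SU}) each $\tilde{\mc S}_m/\tilde{\mc S}_0$ is $\mc O(1)$. The first correction to $\mathbf 1_{ki}$ is therefore Eq.~(\ref{diff}) integrated against $\tilde{\mc S}_1/\tilde{\mc S}_0=1+(\tilde{\mc S}_1/\tilde{\mc S}_0-1)$.

The first term gives $a(P_{ki}/\veps+h_{ki})$, because $\int_{|x|>1}[dx]/|x|^2=1/\veps+\mc O(\veps)$. Its pole is the one required by the anomalous dimension of $\mc K_{ki}$. The second term vanishes for $x_1\to\infty$, where $Y_1$ combines with $Y_{\n}$. It can be integrated in four dimensions, and Eq.~(\ref{SU}) is accurate enough for it. Hence
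\begin{align}
\mc K_{ki}&=\mathbf 1_{ki}+a\bigl[h_{ki}(z)+X_{ki}(z,t)\bigr]+\mc O(a^2),\label{Kres}\\
X_{ki}(z,t)&=P_{ki}(z)\int_{|x_1|>1}\frac{d^2x_1}{\pi|x_1|^2}\Bigl[\frac{U_1(x_1,z;t)}{U_0(t)}-1\Bigr].\label{Xdef}
\end{align}
Here $U_1$ is evaluated with the region in Eq.~(\ref{region}), in the color state produced by the splitting.

The out-jet part of the NLO FFJ is the integral of $d\mc H_1^{ki}$, and its in-jet part is the integrated jet function $\mc J_k=1+a\mc J_k^{(1)}$~\cite{Ellis:2010rwa,Idilbi:2016hoa}. The finite part of $\int d\mc H_1^{\mr h}$ is $-a\pi^2C_k/4$. So the FFJ to a jet of flavor $k$ is
\begin{gather}
D_{J_k/i}=\mathbf 1_{ki}\Bigl[1+a\Bigl(\mc J_k^{(1)}-\frac{\pi^2}4C_k\Bigr)\Bigr]+a\,h_{ki},\\
\mc J_q^{(1)}=C_F\Bigl(\frac{13}2-\frac{3\pi^2}4\Bigr),\qquad
\mc J_g^{(1)}=C_A\Bigl(\frac{67}9-\frac{3\pi^2}4\Bigr)-\frac{23}{18}n_f .\nnb
\end{gather}
Let $f_k=\langle D_{J_k/i}\rangle$ be the NLO fraction of such jets. Combining Eqs.~(\ref{Kdef}) and (\ref{Kres}), we arrive at
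\be\label{main}
\tilde\Phi(L)=\sum_k\tilde\Phi_k(L)\Bigl[f_k+a\,\langle X_{ki}(z,t)\rangle+\mc O(a^2)\Bigr],
\ee
with the process-independent functions
\be\label{Phik}
\tilde\Phi_k(L)=\Bigl[1+a\Bigl(\frac{\pi^2}4C_k-\mc J_k^{(1)}\Bigr)\Bigr]\,\tilde J_k\,\Sh_k\Big|_{\mu=\mu_c}.
\ee
The error in Eq.~(\ref{main}) is $a^2$ times a function of $t$, so the formula holds at NNLL accuracy and at finite $N_c$. Since $X_{ki}(z,0)=0$, the new term is absent at NLO. It is also absent at NLL, and in both cases we recover Ref.~\cite{Idilbi:2016hoa}.

\section{Dependence on the Jet Momentum Fraction at Two Loops}\label{sec:two}

Consider the splitting $i\to k+l$, with $l$ outside the jet. By color conservation the squared soft current is a sum of three dipoles,
\be
W(x)\equiv\mathbf j^\dagger\cdot\mathbf j=\frac{c_0|x_1|^2}{|x|^2|x-x_1|^2}+\frac{c_1}{|x|^2}+\frac{c_2}{|x-x_1|^2},
\ee
where $c_0=(C_k+C_l-C_i)/2$, $c_1=C_k-c_0$, and $c_2=C_l-c_0$. A collinear-soft gluon is emitted with the weight $2a\,\xi^{-1-2\veps}d\xi\,[dx]\,W$. Integrating over $\xi$, we find for the bare functions at one loop
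\begin{align}
\frac{\tilde{\mc S}_1}{\tilde{\mc S}_0}-1&=2a\,\Gamma(-2\veps)\,\nu^{2\veps}\int[dx]\,|x|^{4\veps}
\Bigl[W\,\Theta(x\in\mc A)-\frac{C_k}{|x|^2}\Theta(1-|x|)\Bigr]\nnb\\
&=-2aL\,\Omega+(\mbox{terms independent of }L)+\mc O(\veps),\label{S1}
\end{align}
with the convergent integral
\be\label{Omega}
\Omega=\int_{|x|<1}\frac{d^2x}\pi\Bigl(W-\frac{C_k}{|x|^2}\Bigr)-\int_{\mc B}\frac{d^2x}\pi\,W .
\ee

This is the only source of $L$ in $\mc K_{ki}$ at order $a^2$. Indeed, $\tilde{\mc S}_0$ has cancelled in Eq.~(\ref{Kdef}). The two-loop collinear coefficients and the products of one-loop ones multiply tree-level soft functions, and the counterterms do not depend on $L$. Eq.~(\ref{diff}) has no pole, so the $\mc O(\veps)$ terms of Eq.~(\ref{S1}) drop out. The $L$ dependence of $\mc K_{ki}$ at two loops is thus exactly
\be\label{omega}
-2a^2L\,P_{ki}(z)\,\omega_{ki}(z),\qquad \omega_{ki}(z)=\int_{|x_1|>1}\frac{d^2x_1}{\pi|x_1|^2}\,\Omega .
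\ee
This argument does not use Eq.~(\ref{Ueq}). The result agrees with Eq.~(\ref{Xdef}), since $U_1/U_0=1-2t\,\Omega+\mc O(t^2)$.

In the first term of Eq.~(\ref{Omega}), the azimuthal average of $W-C_k/|x|^2$ is $C_l/(|x_1|^2-|x|^2)$. The term equals $-C_l\ln(1-1/|x_1|^2)$ and contributes $\zeta_2C_l$ to $\omega_{ki}$.

In the second term we substitute $x=x_1/(1+v)$ with $v=se^{i\varphi}$, so that $s=|x-x_1|/|x|$ and
\be
W\,d^2x=\frac{ds}{s}\,d\varphi\,\Bigl[c_0+\frac{c_1s^2+c_2}{|1+v|^2}\Bigr].
\ee
The conditions $x\in\mc B$ and $|x_1|>1$ become $s<r$ and $1<|x_1|<|1+v|/\max(1,s)$. The integral over $x_1$ then gives
\be
\lambda=\max\Bigl\{0,\ \ln\frac{|1+v|^2}{\max(1,s^2)}\Bigr\}.
\ee
With $b(s)=\int d\varphi\,\lambda/\pi$ and $u(s)=\int d\varphi\,\lambda/(\pi|1+v|^2)$, we have
\begin{gather}
\omega_{ki}=\zeta_2C_l-c_0I_0(r)-c_1I_1(r)-c_2I_2(r),\label{omI}\\
I_0=\int_0^r\frac{ds}s\,b(s),\qquad I_1=\int_0^rds\,s\,u(s),\qquad I_2=\int_0^r\frac{ds}s\,u(s).\nnb
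\end{gather}
Since $b(1/s)=b(s)$ and $u(1/s)=s^2u(s)$, it is enough to consider $s<1$.

Put $\theta=2\arcsin(s/2)$ and $\psi=\arg(1+v)$. Then $\lambda$ is positive for $|\varphi|<(\pi+\theta)/2$, and at the endpoints $\lambda=0$ and $\psi=\pm\theta$. We can therefore differentiate under the integral without boundary terms. Using $s\,\partial_s\lambda=2\,\mr{Re}[v/(1+v)]=2\,\partial_\varphi\psi$, we get
\be\label{bder}
s\,\frac{db}{ds}=\frac{4\theta}\pi .
\ee
For $u$ we change the variable to $\chi=\varphi-2\psi$, which satisfies
\be
d\chi=\frac{1-s^2}{|1+v|^2}\,d\varphi,\qquad (1+v)(1-se^{i\chi})=1-s^2,\qquad |\chi|<\frac{\pi-3\theta}2 .
\ee
Thus $(1-s^2)u=\int d\chi\,\lambda/\pi$ with $\lambda=2\ln(1-s^2)-\ln|1-se^{i\chi}|^2$. At fixed $\chi$ we have $s\,\partial_s\lambda=2\,\partial_\chi\psi-4s^2/(1-s^2)$, and so
\be\label{uder}
\frac d{ds}\bigl[(1-s^2)u\bigr]=\frac4\pi\,q(s),\qquad q(s)=\frac\theta s-\frac{(\pi-3\theta)\,s}{1-s^2}.
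\ee
Both $b$ and $u$ vanish at $s=0$. Inserting the integrals of Eqs.~(\ref{bder}) and (\ref{uder}) into Eq.~(\ref{omI}) and exchanging the order of integration, we obtain for $r<1$
\begin{gather}
I_0(r)=\frac4\pi\int_0^rds\,\frac\theta s\ln\frac rs,\qquad
I_1(r)=\frac2\pi\int_0^rds\,q(s)\ln\frac{1-s^2}{1-r^2},\nnb\\
I_2(r)=I_1(r)+\frac4\pi\int_0^rds\,q(s)\ln\frac rs .\label{Ires}
\end{gather}

The values at $r=1$ follow from the classical integrals $\int_0^{\pi/3}d\theta\ln^2(2\sin\frac\theta2)=7\pi^3/108$ and $\int_0^{\pi/2}d\theta\ln^2(2\cos\theta)=\pi^3/24$~\cite{Lewin}. For $I_0$ we integrate by parts. For $I_1$ we use polar coordinates for $w=1/(1+v)$, in which the region is $|w|<1$, $\mr{Re}\,w>1/2$. This gives
\be
I_0(1)=\frac2\pi\int_0^{\pi/3}\!d\theta\,\ln^2\Bigl(2\sin\frac\theta2\Bigr)=\frac{7\pi^2}{54},\qquad
I_1(1)=\frac2\pi\int_0^{\pi/3}\!d\theta\,\ln^2(2\cos\theta)=\frac{\pi^2}{54}.
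\ee
For $I_2$ we note that, by the azimuthal average used above,
\be
\int_{|x|<1<|x_1|}\frac{d^2x\,d^2x_1}{\pi^2|x|^2}\Bigl(\frac1{|x-x_1|^2}-\frac1{|x_1|^2}\Bigr)=\zeta_2 .
\ee
The part with $|x-x_1|>1$ is odd under $x_1\to x-x_1$ and vanishes. The remainder is $I_0(\infty)-I_1(\infty)=2I_0(1)-I_1(1)-I_2(1)$. Hence $I_2(1)=2\pi^2/27$. The symmetry under $s\to1/s$ now extends Eq.~(\ref{Ires}) to all $r$:
\be\label{refl}
I_0(r)+I_0(1/r)=\frac{7\pi^2}{27},\qquad I_1(r)+I_2(1/r)=\frac{5\pi^2}{54}.
\ee

Finally, inserting the color factors, we find with $r=(1-z)/z$
\begin{align}
\omega_{kk}&=C_A\Bigl[\zeta_2-\frac{I_0-I_1+I_2}2\Bigr]-C_kI_1\qquad(k=q,g),\nnb\\
\omega_{gq}&=C_F(\zeta_2-I_2)-\frac{C_A}2(I_0+I_1-I_2),\label{chan}\\
\omega_{qg}&=C_F(\zeta_2-I_0)+\frac{C_A}2(I_0-I_1-I_2).\nnb
\end{align}

The diagonal functions can be checked at two points. For $z\to1$ we have $\omega_{kk}=C_A[\zeta_2-4r/\pi+\mc O(r^2)]$. In this limit the soft logarithm is $\ln[(1-z)/\rho]$. Using it in place of $L$ in Eq.~(\ref{omega}) and integrating over $1-z>\rho$ gives $-(\pi^2/3)C_kC_Aa^2\ln^2\rho$, the leading NGL of Ref.~\cite{Dasgupta:2001sh}. At $z=1/2$ we have
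\be
\omega_{kk}(1/2)=\frac{2\pi^2}{27}C_A-\frac{\pi^2}{54}C_k\simeq0.731\,C_A-0.183\,C_k .
\ee
Here the soft gluon goes to the nearer parton, which is also the rule of the $\kt$ algorithm for strongly ordered emissions. So the two numbers must equal the small-$R$ nonglobal and clustering coefficients of that algorithm. These were found numerically to be $0.731$ and $0.183$~\cite{Ziani:2021dxr}.

Eq.~(\ref{omega}) also shows that the product form $\tilde{\mc G}_i=\sum_kD'_{ki}(z)\tilde\Phi'_k(L)$ fails at two loops for any choice of $D'_{ki}=\mathbf 1_{ki}+\mc O(a)$ and $\tilde\Phi'_{q,g}=1+\mc O(a)$. The one-loop result fixes the logarithms in $\tilde\Phi'_k$ at order $a$, which begin with $-aC_kL^2$. For $z<1$ the terms of order $a$ and $a^2L^2$ then fix $\sum_kD'_{ki}$ and $\sum_kC_kD'_{ki}$. Since $C_F\ne C_A$, the quark and gluon parts of $D'_{ki}$ agree with those of $D_{J_k/i}$ at order $a$. The term of order $a^2L$ would now require $\sum_kP_{ki}\omega_{ki}=0$. But this sum behaves as $2\zeta_2C_iC_A/(1-z)$ near $z=1$.

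\section{Resummation for the jet mass distribution at NNLL accuracy}\label{sec:res}

Solving Eq.~(\ref{RGE}), we write Eq.~(\ref{Phik}) as
\be\label{resum}
\tilde\Phi_k=e^{\mc M_k}\,\mc N_k\Bigl[1+j_k\,a(\mu_{uc})-\frac{\pi^2}4C_k\,a(\mu_{cs})-\mc J_k^{(1)}a\Bigr],
\ee
with the exponent
\be
\mc M_k=\int_{\mu_{uc}^2}^{\mu_c^2}\frac{d\mu^2}{\mu^2}\Bigl[\Gamma_k\ln\frac{\mu^2}{\mu_{uc}^2}+B_k-\gamma_k^s\Bigr]
-\frac12\int_{\mu_{cs}^2}^{\mu_c^2}\frac{d\mu^2}{\mu^2}\Bigl[\Gamma_k\ln\frac{\mu^2}{\mu_{cs}^2}-\gamma_k^s\Bigr].
\ee
The constants of the jet functions are $j_q=C_F(7/2-\pi^2/3)$ and $j_g=C_A(67/18-\pi^2/3)-5n_f/9$. With the coupling evaluated at $\mu$, the anomalous dimensions are $\Gamma_k=2C_ka(1+Ka+\cdots)$, $B_k=aB_k^{(1)}+a^2B_k^{(2)}$, and $\gamma_k^s=a^2C_k\gamma^s_2$. Their coefficients are~\cite{Becher:2006qw,Becher:2010pd}
\begin{align}
K&=\Bigl(\frac{67}{18}-\frac{\pi^2}6\Bigr)C_A-\frac59n_f,\qquad B_q^{(1)}=\frac32C_F,\qquad B_g^{(1)}=\frac{\beta_0}2,\nnb\\
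B_q^{(2)}&=C_F^2\Bigl(\frac38-\frac{\pi^2}2+6\zeta_3\Bigr)+C_FC_A\Bigl(\frac{17}{24}+\frac{11\pi^2}{18}-3\zeta_3\Bigr)-C_Fn_f\Bigl(\frac1{12}+\frac{\pi^2}9\Bigr),\nnb\\
B_g^{(2)}&=C_A^2\Bigl(\frac83+3\zeta_3\Bigr)-\frac23C_An_f-\frac12C_Fn_f,\nnb\\
\gamma_2^s&=\Bigl(7\zeta_3-\frac{202}{27}\Bigr)C_A+\frac{28}{27}n_f+\frac{\pi^2}{12}\beta_0 .
\end{align}
At NNLL the cusp anomalous dimension~\cite{Moch:2004pa} and the running coupling are taken at three loops.

The factor $\mc N_k$ is the $\mu$-independent nonglobal part of the hemisphere soft function, separated as in Eqs.~(2.15) and (2.16) of Ref.~\cite{Hornig:2011iu}. At NLL it equals $U_0(t)$. Its two-loop logarithms were computed in Refs.~\cite{Kelley:2011ng,Hornig:2011iu}, and its leading three-loop logarithm in Refs.~\cite{Schwartz:2014wha,Khelifa-Kerfa:2015mma}. In our notation these results read
\begin{align}
\ln\mc N_k&=C_k\Bigl[-\frac{\pi^2}3C_At^2+\frac43\zeta_3C_A^2t^3+\kappa\,a\,t\Bigr]+\mc O(t^4,at^2,a^2),\label{NG}\\
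\kappa&=\frac{11\pi^2-3-18\zeta_3}9\,C_A+\frac{3-2\pi^2}9\,n_f .\nnb
\end{align}
They were obtained for quarks. By non-Abelian exponentiation~\cite{Gatheral:1983cz}, $\ln\Sh_k$ is proportional to $C_k$ through three loops, which gives the gluon case.

The cumulative distribution $\Sigma(\rho)=\int_0^\rho d\rho'\,\Phi(\rho')$ follows from the fact that $\tilde\Phi=e^{-\eta L}$ corresponds to $\Sigma=e^{-\gamma_E\eta}\rho^\eta/\Gamma(1+\eta)$. With $\ell=\ln(1/\rho)$,
\be\label{inv}
\Sigma(\rho)=\exp\Bigl(-\sum_{n\ge2}\frac{\zeta_n}n\,\partial_\ell^n\Bigr)\tilde\Phi(\ell).
\ee
Eqs.~(\ref{main}), (\ref{resum}), and (\ref{inv}) are the NNLL result. To make it fully explicit we can use Eq.~(\ref{NG}) together with
\be\label{Delta}
\langle X_{ki}\rangle=\Delta_k\,t+\mc O(t^2),\qquad \Delta_k=-2\,\langle P_{ki}\,\omega_{ki}\rangle .
\ee
The omitted terms begin at $a^4L^4$, $a^3L^2$, and $a^2$. Multiplied by the Sudakov series they contribute at most $a^nL^{2n-4}$, and Eq.~(\ref{inv}) does not raise the power of the logarithm. So the coefficients of $a^n\ell^{2n},\dots,a^n\ell^{2n-3}$ in $\Sigma$ are determined for all $n$. NLL resummation with one-loop constants determines only the first three of these towers.

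Let us now extract the two-loop terms. With $a(\mu)=a[1+\frac12\beta_0a\ln(\mu_c^2/\mu^2)+\cdots]$, the dependence on $\gamma_2^s$ cancels at this order, and
\begin{align}
\ln\tilde\Phi_k&=a\Bigl[-C_kL^2+B_k^{(1)}L+j_k-\frac{\pi^2}4C_k-\mc J_k^{(1)}\Bigr]+a^2\bigl[g_3L^3+g_2L^2+g_1L\bigr]+\cdots,\nnb\\
g_3&=-\frac{\beta_0}2C_k,\qquad g_2=-C_kK+\frac{\beta_0}4B_k^{(1)}-2\zeta_2C_kC_A,\nnb\\
g_1&=B_k^{(2)}+\frac{\beta_0}2(j_k-3\zeta_2C_k)+C_k\kappa .\label{lap}
\end{align}
Applying Eq.~(\ref{inv}), we obtain
\begin{align}
\Sigma(\rho)=\sum_k\Bigl\{f_k\exp\Bigl[&a\bigl(-C_k\ell^2+B_k^{(1)}\ell+G_{10}^k\bigr)\nnb\\
&+a^2\bigl(G_{23}^k\ell^3+G_{22}^k\ell^2+G_{21}^k\ell\bigr)\Bigr]+a^2\Delta_k\,\ell\Bigr\}.\label{NNLO}
\end{align}
This holds through order $a^2$, up to a constant of that order and terms that vanish as $\rho\to0$. The coefficients are $G_{23}^k=g_3$, $G_{22}^k=g_2-2\zeta_2C_k^2$, and $G_{21}^k=g_1-3\zeta_2g_3+2\zeta_2C_kB_k^{(1)}-4\zeta_3C_k^2$. Explicitly,
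\begin{align}
G_{10}^q&=C_F\Bigl(\frac{\pi^2}3-3\Bigr),\qquad G_{10}^g=C_A\Bigl(\frac{\pi^2}3-\frac{67}{18}\Bigr)+\frac{13}{18}n_f,\\
G_{21}^q&=C_F^2\Bigl(\frac38+2\zeta_3\Bigr)+C_FC_A\Bigl(\frac{163}{24}+\frac{11\pi^2}9-5\zeta_3\Bigr)-C_Fn_f\Bigl(\frac{11}{12}+\frac{2\pi^2}9\Bigr),\\
G_{21}^g&=C_A^2\Bigl(\frac{989}{108}+\frac{11\pi^2}9-3\zeta_3\Bigr)-C_An_f\Bigl(\frac{70}{27}+\frac{2\pi^2}9\Bigr)-\frac12C_Fn_f+\frac5{27}n_f^2 .
\end{align}
Since $\rho\,\Phi=-\partial_\ell\Sigma$, Eq.~(\ref{NNLO}) gives every term $\as^2\ln^n\!\rho/\rho$, $n=0,\dots,3$, of the jet mass distribution.

The one-loop terms, including $G_{10}^k$, agree with the small mass limit of the full NLO distributions in Ref.~\cite{Idilbi:2016hoa}. The global two-loop terms can be tested on thrust, whose Laplace exponent has twice the quark logarithms of Eq.~(\ref{lap}) with $\mc N_q$ omitted. For its $a^2\ell$ coefficient Eq.~(\ref{inv}) gives $C_F^2(\frac34+\pi^2-4\zeta_3)+C_FC_A(\frac{57}4-6\zeta_3)-\frac52C_Fn_f$, which is the known value~\cite{Monni:2011gb}.

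To see the size of the process-dependent term, take a pure quark source with $d\sigma_q/dp_T\propto p_T^{-N}$. At lowest order $\langle F_i\rangle=\int_0^1dz\,z^{N-1}F_q(z)$. Because $W\ge0$, Eq.~(\ref{Omega}) implies $\omega_{ki}\le\zeta_2C_l$, with equality at $z=1$. Hence
\be
\Delta_q+\Delta_g\ge\frac{\pi^2}3C_F\Bigl[C_A\Bigl(2\sum_{n=1}^{N-1}\frac1n+\frac1N+\frac1{N+1}\Bigr)-C_F\Bigl(\frac2{N-1}-\frac2N+\frac1{N+1}\Bigr)\Bigr].
\ee
For $N=5$ the square bracket is $(68C_A-4C_F)/15\simeq4.4\,C_A$. The leading NGL is $-(\pi^2/3)C_FC_Aa^2\ell^2$. So in this example the new term has the opposite sign and is the larger of the two for $\ell<4.4$, that is, down to $\rho\simeq0.012$.

The growth with $N$ can be understood to all orders in $t$. At $z=1$ the integral in Eq.~(\ref{Xdef}) is the one that appears in Eq.~(\ref{Ueq}) for $m=0$, so that
\be
X_{kk}(z,t)\to\frac{\partial_t\ln U_0(t)}{(1-z)_+}\qquad(z\to1).
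\ee
For large $N$ the moment of $1/(1-z)_+$ is $-\ln\bar N$, with $\bar N=Ne^{\gamma_E}$. Within its accuracy, Eq.~(\ref{main}) then replaces $U_0(t)$ by $U_0(t-a\ln\bar N)$. A steep spectrum suppresses energetic radiation outside the jet, and the nonglobal evolution starts at $p_T^JR/\bar N$. This is the scale known from the FFJ at large $z$~\cite{Dai:2017dpc}.

\section{Conclusion}

We have extended the factorization of the small-$R$ jet mass distribution in the peak region to all orders in $\as$. At NNLL accuracy it consists of process-independent quark and gluon distributions, built from the jet function and the hemisphere soft function, and a correction $X_{ki}(z,t)$ that is convolved with the partonic spectrum. The correction needs only the leading nonglobal evolution of three Wilson lines. We computed its first term for all channels. With it, all singular terms at order $\as^2$ and four towers of logarithms to all orders are known analytically. The same term shows that the jet mass distribution no longer decouples from the FFJs at two loops.

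Some tasks remain. We have not evaluated $\mc N_k$ and $X_{ki}$ at finite $t$ beyond the terms in Eqs.~(\ref{NG}) and (\ref{Delta}). A full NNLL curve needs both numerically, for which the methods of Refs.~\cite{Balsiger:2019tne,Banfi:2021xzn,Becher:2023vrh,Becher:2026two} are suited. Our checks of Eq.~(\ref{NNLO}) are analytic, and we have not compared it with a fixed-order Monte Carlo calculation. A comparison with data would also require the corrections of order $R^2$ and nonperturbative effects.

\end{document}
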